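\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newenvironment{fact}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ws}{\parallel}

\begin{document}

\begin{center}
{\large\bf A short proof of purity for weakly separated set-systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy proved the conjecture of Leclerc and Zelevinsky
that, for a permutation $\omega\in S_n$, every maximal weakly separated
collection of $\omega$-chamber sets has $\ell(\omega)+n+1$ members. We give a
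short self-contained proof, by an induction on $n$ which treats all $\omega$ at
once. It uses no tilings, plabic graphs or flips. Its core is the acyclicity of
a directed graph on the ground set.
\end{quote}

\parskip=3pt

\section{Introduction}\label{sec:intr}

Let $[n]:=\{1,\ldots,n\}$, with $[0]:=\emptyset$. Two relations between finite
sets of integers $X,Y$ will be used throughout.
\begin{fact}\label{eq:rel}
(i) We write $X\preceq Y$ if each element of $X-Y$ is smaller than each element
of $Y-X$.

(ii) We say that $X$ \emph{surrounds} $Y$ if there are $i<j<k$ with
$i,k\in X-Y$ and $j\in Y-X$.
\end{fact}
The relation $\preceq$ is not transitive. It holds in both directions exactly
when one of the two sets contains the other.
\medskip

\noindent\textbf{Definition 1} ~Two subsets of $[n]$ are \emph{weakly
separated} if they can be named $X,Y$ so that $|X|\ge|Y|$ and $X$ does not
surround $Y$. A \emph{ws-collection} is a collection of pairwise weakly
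separated sets.
\medskip

(To say that $X$ does not surround $Y$ is to say that $Y-X$ consists of a part
preceding $X-Y$ and a part following it, either of which may be empty. So this
is the usual definition, due to Leclerc and Zelevinsky~\cite{LZ}.)
\medskip

\noindent\textbf{Definition 2} ~For a permutation $\omega$ on $[n]$, an
\emph{$\omega$-chamber set} is a set $X\subseteq[n]$ which contains, together
with each element $j$, all $i<j$ such that $\omega(i)<\omega(j)$. A
ws-collection of such sets is an \emph{$\omega$-chamber ws-collection}.
\medskip

Write $\ell(\omega)$ for the number of inversions of $\omega$. The word
``maximal'' always refers to inclusion. Our aim is a simple proof of the
following theorem, conjectured in~\cite{LZ} and proved by Danilov, Karzanov and
Koshevoy~\cite{DKK}.
\medskip

\noindent\textbf{Theorem A} ~\emph{For every permutation $\omega$ on $[n]$,
each maximal $\omega$-chamber ws-collection has exactly $\ell(\omega)+n+1$
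members.}
\medskip

For the order-reversing permutation every set is a chamber set, which gives the
best known special case.
\medskip

\noindent\textbf{Theorem B} ~\emph{Each maximal ws-collection in $2^{[n]}$ has
exactly $\binom{n+1}{2}+1$ members.}
\medskip

In~\cite{DKK}, Theorem~A is reduced to Theorem~B, and the latter to a lattice
property of ws-collections of maximum size. The proof of that property relies
on the theory of generalized tilings from~\cite{DKK-til}. Oh, Postnikov and
Speyer~\cite{OPS} gave another proof, valid for all positroids, which uses
plabic tilings and Postnikov's theory of plabic graphs~\cite{Post}. A preprint
of Yoo~\cite{Yoo} announces a short proof, by truncation and lattice paths, for
the sets whose cardinality lies in a given range. That statement includes
Theorem~B, but a further reduction is needed to reach Theorem~A. (We have seen
only the abstract and part of the introduction of~\cite{Yoo}. We therefore make
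no detailed comparison, and claim no priority for the idea of an elementary
proof by truncation.)

The proof below deletes the element $n$ from all members of a maximal
collection $\cC$. We show that the resulting collection is again maximal, and
that for each possible cardinality $h$ exactly one $h$-element set $S$ arises
twice. This scheme is not new: deletion of $n$ comes from~\cite{LZ}, and the
sets $S$ correspond to the critical vertices in~\cite[Section~4]{DKK}, whose
existence is derived there from the lattice property. Our contribution is a
direct construction of $S$. We attach a new element $0$ to the members of $\cC$
of cardinality at most $h$. After that, cardinalities play no role, and $S$ can
be grown from the empty set one element at a time (Theorem~\ref{tm:flag}).

The condition that remains after attaching $0$ is Galashin's \emph{chord
separation}~\cite{Gal}. (His description of maximal chord separated collections
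depends on purity for weak separation, and we do not use it.) In discrete
geometry the same collections are called $ABAB$-free hypergraphs~\cite{KP,AKP},
and they encode curves that pairwise cross at most twice. Our growth process is
a discrete form of the sweeping of such curves by Snoeyink and
Hershberger~\cite{SH}, which suggested it. Its main ingredient,
Lemma~\ref{lm:point}, extends to chord separated collections the lemma on
unskippable vertices of Keszegh and P\'alv\"olgyi~\cite{KP}; a related lemma on
pairs of vertices is in~\cite{AKP}. None of the results cited is assumed below.

Section~\ref{sec:prop} collects elementary facts. In Section~\ref{sec:proof} we
state Theorem~\ref{tm:flag} and deduce Theorem~A from it.
Theorem~\ref{tm:flag} is then proved in Sections~\ref{sec:graph}
and~\ref{sec:flag}. Section~\ref{sec:add} adapts the argument to two other
known purity theorems.

We abbreviate $X\cup\{i\}$ to $Xi$ when $i\notin X$, and $X-\{i\}$ to $X-i$.
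The notation $X\ws Y$ means that $X,Y$ are weakly separated, and $X\ws\cC$
means that $X\ws Y$ for all $Y\in\cC$.

\section{Separated sets and their properties}\label{sec:prop}

\noindent\textbf{Definition 3} ~Two disjoint sets of integers \emph{alternate}
if there are $i<j<k<l$ with $i,k$ in one of them and $j,l$ in the other. Sets
$X,Y$ are \emph{chord separated} if $X-Y$ and $Y-X$ do not alternate. A
collection is chord separated if all pairs of its members are.
\medskip

If $X\preceq Y$, then neither set surrounds the other. If $X-Y$ and $Y-X$
alternate, then each of $X,Y$ surrounds the other. Hence
\begin{fact}\label{eq:impl}
$X\preceq Y$ implies weak separation, and each of these two properties implies
chord separation.
\end{fact}
The next two observations come from putting $0$ in front of a surrounding
triple, and from putting $n$ after a pair that violates $\preceq$.
\begin{fact}\label{eq:zero}
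For $X,Y\subseteq[n]$, the sets $X0$ and $Y$ are chord separated if and only if
$Y$ does not surround $X$.
\end{fact}
\begin{fact}\label{eq:last}
For $X\subseteq[n-1]$ and $Y\subseteq[n]$, we have $X\preceq Y$ if and only if
$Y\cup\{n\}$ does not surround $X$.
\end{fact}

The following two lemmas go back to~\cite{LZ}. The second is proved by
comparing sets termwise, as in~\cite[Section~1]{DKK-combi}.

\begin{lemma}\label{lm:del}
Let $X,Y\subseteq[n-1]$.

{\rm(i)} $Xn\ws Yn$ if and only if $X\ws Y$.

{\rm(ii)} If $|X|>|Y|$, then $X\ws Yn$ if and only if $X\ws Y$.

{\rm(iii)} If $|X|\le|Y|$, then $X\ws Yn$ if and only if $X\preceq Y$.
\end{lemma}
\begin{proof}
Part~(i) is clear, and~(iii) follows from~\eqref{eq:last}. In~(ii), if $X$ does
not surround $Y$, then it does not surround $Yn$, and both pairs are weakly
separated. If $X$ surrounds $Y$, then $X,Y$ are not weakly separated, and
$X,Yn$ are not even chord separated.
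\end{proof}

\begin{lemma}\label{lm:trans}
If $X\preceq Y\preceq Z$, $|X|\le|Y|\le|Z|$ and $X\ws Z$, then $X\preceq Z$.
\end{lemma}
\begin{proof}
Let $t_i(X)$ be the number of elements of $X$ that are at least $i$. For each
$i$, either no element of $X-Y$ is at least $i$, or all elements of $Y-X$ are.
In both cases $t_i(X)\le t_i(Y)$. Likewise $t_i(Y)\le t_i(Z)$.

Suppose that $i<j$, $i\in Z-X$ and $j\in X-Z$. As $t_j(X)\le t_j(Z)$, some
element of $Z-X$ exceeds $j$, so $Z$ surrounds $X$. Since $X\ws Z$, it follows
that $|X|=|Z|$ and that $X$ does not surround $Z$. But now
$t_{i+1}(X)\le t_{i+1}(Z)$ gives $|X\cap[i]|\ge|Z\cap[i]|$. So some element of
$X-Z$ is smaller than $i$, and $X$ does surround $Z$; a contradiction.
\end{proof}

Finally, consider the \emph{ideals} $I_k:=\{i\colon\omega(i)\le k\}$,
$0\le k\le n$, of a permutation $\omega$. We have $\omega(i)<\omega(j)$ exactly
when some ideal contains $i$ but not $j$. Therefore,
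\begin{fact}\label{eq:chamber}
$X$ is an $\omega$-chamber set if and only if $X\preceq I_k$ for all $k$.
\end{fact}
In particular, the ideals are $\omega$-chamber sets and are weakly separated
from all $\omega$-chamber sets. So they belong to every maximal
$\omega$-chamber ws-collection.

\section{Proof of Theorem A}\label{sec:proof}

We rely on the following statement, whose proof is postponed to the next two
sections.

\begin{theorem}\label{tm:flag}
Let $n\ge1$, and let $\cF$ be a chord separated collection of subsets of
$\{0,1,\ldots,n\}$. There is a flag
$\emptyset=S_0\subset S_1\subset\dots\subset S_{n-1}=[n-1]$, with $|S_t|=t$,
such that each set $S_t\cup E$, where $E\subseteq\{0,n\}$, is chord separated
from all members of $\cF$.
\end{theorem}

Theorem~A is proved by induction on $n$. For $n=0$ the only maximal collection
is $\{\emptyset\}$. Let $n\ge1$, and let $\cC$ be a maximal $\omega$-chamber
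ws-collection. Put
\[
b:=\omega(n)-1,\qquad B:=I_b,\qquad \cC':=\{X-n\colon X\in\cC\}.
\]
Let $\omega'$ be the permutation on $[n-1]$ whose values are in the same
relative order as $\omega(1),\ldots,\omega(n-1)$. Then
$\ell(\omega)=\ell(\omega')+n-1-b$.

A set $X\subseteq[n-1]$ is an $\omega$-chamber set if and only if it is an
$\omega'$-chamber set; we then call it simply a \emph{chamber set}. The set
$Xn$ is an $\omega$-chamber set if and only if $X$ is a chamber set containing
$B$. By this and Lemma~\ref{lm:del}, $\cC'$ is an $\omega'$-chamber
ws-collection. The maximality of $\cC$ will be used in the following form.
\begin{fact}\label{eq:max}
Let $X\subseteq[n-1]$ be a chamber set. If $X\ws\cC$, then $X\in\cC$. If
$Xn\ws\cC$ and $|X|\ge b$, then $Xn\in\cC$.
\end{fact}
For the second assertion we have to check that $B\subseteq X$. As $B\in\cC$,
Lemma~\ref{lm:del}(iii) gives $B\preceq X$, while $X\preceq B$
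by~\eqref{eq:chamber}. So one of $B,X$ contains the other, and $|B|\le|X|$.

Call a set $S\subseteq[n-1]$ \emph{double} if both $S$ and $Sn$ belong to
$\cC$. For example, $B$ is double, since $Bn=I_{b+1}$. The number of double
sets is $|\cC|-|\cC'|$.

\begin{lemma}\label{lm:double}
For each $h=b,\ldots,n-1$ there is exactly one double set $S$ of cardinality
$h$, and there are no other double sets. If $b<h<n-1$, then $\cC'$ contains
sets $S^-\subset S$ and $S^+\supset S$ of cardinalities $h-1$ and $h+1$,
respectively.
\end{lemma}
\begin{proof}
Every double set contains $B$. Two double sets $S,S'$ of equal cardinality
satisfy $S\preceq S'\preceq S$ by Lemma~\ref{lm:del}(iii), and hence coincide.

For the existence, fix $h$ and let $\cF$ consist of three groups of sets:
\[
\{X0\colon X\in\cC,\ |X|\le h\},\qquad \{X\in\cC\colon|X|>h\},\qquad
\{I_k\cup\{n\}\colon 0\le k\le n\}.
\]
This collection is chord separated. Within the first group and within the
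second this follows from~\eqref{eq:impl}, and between these two groups
from~\eqref{eq:zero}. As for the third group,~\eqref{eq:chamber} shows that
$Y\preceq I_k\cup\{n\}$ for every $Y\in\cF$.

Take a flag as in Theorem~\ref{tm:flag}. Since $S_t0$ is chord separated from
$I_k\cup\{n\}$, we get $S_t\preceq I_k$ from~\eqref{eq:zero}
and~\eqref{eq:last}. So each $S_t$ is a chamber set.

Now let $Z$ be a set of the form $S_t$ or $S_tn$ with $|Z|\in\{h,h+1\}$, and
let $X\in\cC$. If $|X|\le h$, then $X0$ and $Z$ are chord separated, so $Z$
does not surround $X$; also $|Z|\ge|X|$. If $|X|>h$, then $Z0$ and $X$ are
chord separated, so $X$ does not surround $Z$; also $|X|\ge|Z|$. Thus
$Z\ws\cC$. By~\eqref{eq:max}, $\cC$ contains $S_h$ and $S_hn$, and when
$b<h<n-1$ it contains $S_{h-1}n$ and $S_{h+1}$ as well. Take $S:=S_h$ and
$S^\pm:=S_{h\pm1}$.
\end{proof}

\begin{lemma}\label{lm:maximal}
$\cC'$ is a maximal $\omega'$-chamber ws-collection.
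\end{lemma}
\begin{proof}
Let $X\subseteq[n-1]$ be a chamber set with $X\ws\cC'$. We have to show that
$X$ or $Xn$ belongs to $\cC$. Put $h:=|X|$, and let $S$ be the double set of
cardinality $\max\{h,b\}$.

First we show that $X\preceq S$ or $S\preceq X$. If $h\le b$, then
$X\preceq B=S$, and if $h=n-1$, then $X=S$. Let $b<h<n-1$, and suppose that
both relations fail. Then one of $X,S$ surrounds the other, and so
$|X-S|=|S-X|\ge2$. Suppose that $X$ surrounds $S$ by means of $i<j<k$. As $X,S$
are chord separated, all elements of $S-X$ lie between $i$ and $k$, and at
least one of them belongs to $S^-$. So $X$ surrounds the smaller set $S^-$. In
the same way, if $S$ surrounds $X$, then $S^+$ surrounds the smaller set $X$.
Both conclusions contradict $X\ws\cC'$. This leaves two cases.
\smallskip

\emph{Case 1}: $X\preceq S$. Consider $Yn\in\cC$ with $|Y|\ge h$. Since
$Y\supseteq B$, we have $|Y|\ge|S|$. So $S\ws Yn$ gives $S\preceq Y$, and
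$X\preceq Y$ by Lemma~\ref{lm:trans}. Thus $X\ws Yn$, by
Lemma~\ref{lm:del}(iii). The other members of $\cC$ are weakly separated from
$X$ by $X\ws\cC'$ and Lemma~\ref{lm:del}(ii). Hence $X\in\cC$.
\smallskip

\emph{Case 2}: $S\preceq X$ and $h>b$. Consider $Y\in\cC$ with $n\notin Y$ and
$|Y|\le h=|S|$. Then $Y\ws Sn$ gives $Y\preceq S$, and $Y\preceq X$ by
Lemma~\ref{lm:trans}. Thus $Y\ws Xn$. The other members of $\cC$ are weakly
separated from $Xn$ by Lemma~\ref{lm:del}(i),(ii). Hence $Xn\in\cC$,
by~\eqref{eq:max}.
\end{proof}

The two lemmas and the induction hypothesis give
\[
|\cC|=|\cC'|+(n-b)=\ell(\omega')+n+(n-b)=\ell(\omega)+n+1.
\]
So Theorem~A follows from Theorem~\ref{tm:flag}.

\section{An acyclic graph}\label{sec:graph}

The flag in Theorem~\ref{tm:flag} will be built one element at a time. The next
lemma supplies the element to be added.

\begin{lemma}\label{lm:point}
Let $\cP$ be a chord separated collection, and let $A$ be a nonempty finite set
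surrounded by no member of $\cP$. Then for some $c\in A$, no member of $\cP$
surrounds $\{c\}$.
\end{lemma}
\begin{proof}
It suffices to find, when $|A|\ge2$, an element $c\in A$ such that no member of
$\cP$ surrounds $A-c$; this step can then be repeated.

Form a directed graph on $A$ with an edge $c\to d$ whenever there are $P\in\cP$
and $e\in P-A$ such that $c\in P$, $d\notin P$, and $d$ lies between $c$ and
$e$. Suppose that $P\in\cP$ surrounds $A-c$ by means of $i<j<k$. As $P$ does
not surround $A$, one of $i,k$ equals $c$, and the other lies outside $A$. So
$c\to j$. Thus any vertex with no leaving edge is as required, and it remains
to show that the graph is acyclic.

Suppose that $c<d$, that $c\to d$ is given by $P,e$, and that $d\to c$ is given
by $Q,f$. Then $f<c<d<e$. Since neither $P$ nor $Q$ surrounds $A$, we have
$f\notin P$ and $e\notin Q$. So $f,d\in Q-P$ and $c,e\in P-Q$, contrary to
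chord separation. Hence there is no cycle of length two. Also,
\begin{fact}\label{eq:split}
if $c\to d$ and $x\in A$ lies between $c$ and $d$, then $c\to x$ or $x\to d$.
\end{fact}
Indeed, the same $P,e$ give the first edge if $x\notin P$, and the second if
$x\in P$.

Now suppose there is a directed cycle. Take a shortest one, let $c$ be its
least vertex, and let $u\to c\to v$ be its edges at $c$. Then $u\ne v$.
By~\eqref{eq:split}, if $u<v$, then $c\to u$ or $u\to v$; and if $v<u$, then
$u\to v$ or $v\to c$. Each of these edges yields a shorter cycle; a
contradiction.
\end{proof}

\section{Construction of the flag}\label{sec:flag}

Here we prove Theorem~\ref{tm:flag}. Given $S\subseteq[n-1]$ and $Y\in\cF$,
call the elements of $Y-S$ \emph{positive} for $Y$, and the elements of
$(S\cup\{0,n\})-Y$ \emph{negative} for $Y$. Other elements have no sign; note
that $0$ and $n$ always have one. We say that $S$ is \emph{free} if, for every
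$Y\in\cF$, the positive and negative elements do not alternate.

If $S$ is free and $Z=S\cup E$ with $E\subseteq\{0,n\}$, then $Z$ is chord
separated from each $Y\in\cF$, because $Y-Z$ consists of positive elements and
$Z-Y$ of negative ones. The empty set is free, since only $0$ and $n$ can then
be negative. So Theorem~\ref{tm:flag} is a consequence of the following

\begin{prop}\label{pr:grow}
If $S\ne[n-1]$ is free, then $Sc$ is free for some $c\in[n-1]-S$.
\end{prop}
\begin{proof}
Signs are taken with respect to $S$. If $Y\in\cF$ has no negative element, then
it has at most one after $S$ is enlarged by an element, and so it causes no
alternation. We discard all such $Y$. For each remaining $Y$, divide its
positive elements into \emph{runs}: two of them are in the same run if no
negative element lies between them. Let $\cP$ be the collection of all runs of
all these $Y$.

We claim that $\cP$ is chord separated. Otherwise there are a run $P$ of some
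$Y$, a run $Q$ of some $Z$, and $i<j<k<l$ with $i,k\in P-Q$ and $j,l\in Q-P$.
None of these four elements is in $S$. If $j$ were in $Y$, it would be in the
run $P$; hence $j\in Z-Y$. Similarly, $k\in Y-Z$. Next, $Y-Z$ has an element
smaller than $j$. If $i\notin Z$, take $i$. If $i\in Z$, then $i$ and $j$ are
in different runs of $Z$, so some $i'$ with $i<i'<j$ is negative for $Z$. It is
not negative for $Y$, as it lies between $i$ and $k$; therefore, $i'\in Y-Z$.
Symmetrically, $Z-Y$ has an element greater than $k$. Thus $Y-Z$ and $Z-Y$
alternate. This contradiction proves the claim.

Put $A:=[n-1]-S$. Every run is contained in $A\cup\{0,n\}$. No run contains
both $0$ and $n$, because each remaining $Y$ has a negative element. So no run
surrounds $A$, and by Lemma~\ref{lm:point} there is $c\in A$ such that no run
surrounds $\{c\}$.

Consider how the signs for $Y$ change when $S$ is replaced by $Sc$. If
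$c\in Y$, then $c$ merely loses its sign. If $c\notin Y$, then $c$ becomes
negative. In this case look at the nearest signed elements on the left and on
the right of $c$. They are not both positive, since they would then belong to a
run surrounding $\{c\}$. So one of them is negative, and it could replace $c$
in any alternation. As $S$ is free, no alternation arises. Hence $Sc$ is free.
\end{proof}

Theorem~\ref{tm:flag} is proved, and with it Theorems~A and~B.

\section{A variant and a generalization}\label{sec:add}

The same induction gives two more known results (see~\cite[Theorem~1.1]{DKK-combi}).
We list the changes needed in Section~\ref{sec:proof}. The first result is the
one treated in~\cite{Yoo}. For $p=q$ it gives the number $p(n-p)+1$ of the
Grassmannian case~\cite{OPS}.

\begin{theorem}
Let $0\le p\le q\le n$. Each maximal ws-collection $\cC$ in
$\{X\subseteq[n]\colon p\le|X|\le q\}$ has
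$\binom{n+1}{2}-\binom{n-q+1}{2}-\binom{p+1}{2}+1$ members.
\end{theorem}
\begin{proof}
Drop the chamber conditions and the third group of $\cF$. The sets $Z$ in the
proof of Lemma~\ref{lm:double} have cardinality $h$ or $h+1$. So that proof
gives exactly one double set for each $h=p,\ldots,q-1$, together with $S^\pm$
when $0<h<n-1$.

Next, $\cC'$ is maximal among the ws-collections of sets $X\subseteq[n-1]$ with
$p-1\le|X|\le q$. Indeed, let such an $X$ satisfy $X\ws\cC'$. If $p\le|X|<q$,
the proof of Lemma~\ref{lm:maximal} applies, with $S$ the double set of
cardinality $|X|$. If $|X|=p-1$, then $Xn\ws\cC$, and if $|X|=q$, then
$X\ws\cC$, by Lemma~\ref{lm:del}(i),(ii). By induction,
$|\cC'|=\binom n2-\binom{n-q}{2}-\binom p2+1$ (also when $p=0$ or $q=n$).
Adding $q-p$ gives the result.
\end{proof}

The second result is the cardinality assertion of~\cite[Theorem~A$'$]{DKK}. Let
$\tau$ be another permutation on $[n]$, with ideals $J_0,\ldots,J_n$. Let $\cD$
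consist of the sets $X\subseteq[n]$ such that $J_k\preceq X\preceq I_k$ for all
$k$. These are the $\omega$-chamber sets which contain, together with each
element $i$, all $j>i$ such that $\tau(j)<\tau(i)$.
\medskip

\noindent\textbf{Theorem A$'$} ~\emph{If every inversion of $\tau$ is an
inversion of $\omega$, then each maximal ws-collection $\cC$ in $\cD$ has
$\ell(\omega)-\ell(\tau)+n+1$ members.}

\begin{proof}
The hypothesis says that $J_k\preceq I_l$ for all $k,l$. So the ideals of both
permutations belong to $\cD$, and hence to $\cC$. Put $a:=\tau(n)-1$ and
$T:=J_a$; then $T$ is double. Define $\tau'$ in the same way as $\omega'$, and
let the domain $\cD'$ of the pair $\tau',\omega'$ play the role of the chamber
sets. For $X\subseteq[n-1]$, we have $X\in\cD$ if and only if $X\in\cD'$ and
$X\subseteq T$, and we have $Xn\in\cD$ if and only if $X\in\cD'$ and
$X\supseteq B$. In particular, every double set contains $B$ and is contained
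in $T$.

The first assertion of~\eqref{eq:max} now holds when $|X|\le a$. Indeed,
$X\ws Tn$ gives $X\preceq T$, and $X\in\cD'$ gives $T\preceq X$, whence
$X\subseteq T$.

In the proof of Lemma~\ref{lm:double}, add to $\cF$ the sets
$(J_k-n)\cup\{0\}$. Each of them is in the relation $\preceq$ to every member
of $\cF$, so $\cF$ stays chord separated. Comparing them with $S_tn$ and
using~\eqref{eq:zero} and~\eqref{eq:last}, we get $J_k-n\preceq S_t$. Thus
$S_t\in\cD'$, and the lemma holds with $a$ in place of $n-1$.

In the proof of Lemma~\ref{lm:maximal}, nothing changes for $h<a$. For $h\ge a$
take $S:=T$. Then $S\preceq X$, and Case~2 applies, since each $Y\in\cC$ with
$n\notin Y$ has $|Y|\le|S|\le|X|$.

It follows that $|\cC|=|\cC'|+a-b+1$, with $\cC'$ maximal in $\cD'$. Since
$\ell(\omega)-\ell(\tau)=\ell(\omega')-\ell(\tau')+a-b$, induction completes
the proof.
\end{proof}

\end{document}
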